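# The Hecke categories of maximal isotropic Grassmannians are arc algebras over $\mathbb Z[t]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mills proved that the basic algebra of the anti-spherical Hecke category of type $(D_n,A_{n-1})$ is isomorphic to the type $D$ arc algebra over an integral domain containing $\sqrt{-1}$. We construct an isomorphism over $\mathbb Z$, and hence over every commutative ring. We lift it to $\mathbb Z[t]$, where the last simple root is no longer set to zero and the arc algebra is replaced by a Bar-Natan deformation. The same proof describes the Hecke categories of the odd orthogonal and Lagrangian Grassmannians, including the Lagrangian case in characteristic 2. We also show that $\sqrt{-1}$ is necessary for an isomorphism that preserves the idempotents and the dualities.

## 1. Introduction

### Previous results

Let $\mathbb D_n$ be the generalised arc algebra of Ehrig and Stroppel [ES], with the signs of [M2, §3]. Let $\mathcal H_{(D_n,A_{n-1})}$ be the basic algebra of the anti-spherical Hecke category. Mills [M2, Theorem A] proved that these graded algebras are isomorphic over any integral domain containing a square root of $-1$. His proof uses the presentation in [M1].

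The type $A$ theorem of Bowman, De Visscher, Hazi and Stroppel [BDHS] has the same hypothesis. Both theorems concern the quotient in which every root in the leftmost region of a Soergel diagram is zero. Grimont [Gr] has since given a quiver presentation of $\mathbb D_n$ in characteristic 0.

There are two other families of maximal isotropic Grassmannians. The odd orthogonal case is Morita equivalent to type $(D_{n+1},A_n)$ by [BDHN]. In the Lagrangian case this reduction fails in characteristic 2. There Baine [Ba] determined the 2-Kazhdan–Lusztig basis and the degree-zero endomorphism rings. I know of no earlier arc algebra description of that category.

### New results

1. The isomorphism $\mathcal H_{(D_n,A_{n-1})}\cong\mathbb D_n$ holds over **every commutative ring** (Corollary 3).
2. It is the fibre at $t=0$ of an isomorphism **over $\mathbb Z[t]$**, between the anti-spherical category of Libedinsky and Williamson and an arc algebra built on $\mathbb Z[t][X]/(X^2-tX)$ (Theorems 1 and 2).
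3. One closed formula describes all morphism spaces and all products for **all three families**, including the Lagrangian one (Theorem 1).
4. For $n\ge3$, an isomorphism that preserves the idempotents and the dualities, as Mills's does, can exist only if $-1$ is a square (Corollary 3).

The appendix of [M2] corrects a sign in [ES], following an example of Grimont. Theorem 2 gives an independent proof that the corrected multiplication is associative.

We use neither Mills's theorem nor his presentation. We embed both algebras in a product of matrix algebras and compute the two images. On the Hecke side this is the localisation of [EW, LW]. On the arc side it follows the idea of Lee [Le] and Bar-Natan [BN] of deforming to a semisimple theory. The tangle combinatorics comes from [LS, BDFHN], and cup diagrams with half-cups appear in [SW].

## 2. Definitions and statements

### 2.1 The Hecke categories

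Fix $n\ge2$. Let $W$ be generated by the reflections $s_0,\dots,s_{n-1}$ in the roots $\alpha_i=e_{i+1}-e_i$ $(1\le i<n)$ and the root $\alpha_0$ below. The names follow [Ba], so the roots are those of the Langlands dual group.

| Case | Grassmannian | $\alpha_0$ | $\kappa$ |
|---|---|---|---|
| D | even orthogonal | $e_1+e_2$ | 1 |
| O | odd orthogonal | $2e_1$ | 1 |
| L | Lagrangian | $e_1$ | 2 |

Put $I=\{s_1,\dots,s_{n-1}\}$, $h=\kappa t$ and $K=\mathbb R(t^{1/2})$, with $\deg t=2$. We write $[Q]$ for $1$ if $Q$ holds and $0$ otherwise.

Let $V$ be a Demazure surjective realisation over $\mathbb Z$ with this Cartan matrix, in which the simple roots are part of a basis. For example, adjoin to the root lattice basis vectors dual to the simple coroots. In case D with $n\geq3$ the root lattice itself will do. Put $R=\operatorname{Sym}V$ and fix a graded homomorphism $\xi:R\to\mathbb Z[t]$ with $\xi(\alpha_0)=t$ and $\xi(\alpha_i)=0$ for $i\geq1$.

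Start with the diagrammatic Hecke category [EW], whose objects $B_u$ are indexed by words $u$. Extend scalars along $\xi$ in the leftmost region, and kill all objects whose word begins with a letter of $I$. The result is the anti-spherical category $\mathcal N$. Hom spaces include morphisms of all degrees.

Let $\Lambda\subseteq\{\pm1\}^n$ be the orbit of $\varnothing=(+,\dots,+)$ under the right action of $W$. Its elements are *weights*; in the notation of [M2], $+$ is $\vee$ and $-$ is $\wedge$. Let $x_\nu\in{}^IW$ be the minimal coset representative with $\varnothing x_\nu=\nu$. Fix a reduced word $u_\nu$ for it and put $B_\nu=B_{u_\nu}$. Define
$$\mathcal H^t=\bigoplus_{\lambda,\mu\in\Lambda}\operatorname{Hom}_{\mathcal N}(B_\mu,B_\lambda).$$
In case D, Mills's algebra over $\Bbbk$ is $\mathcal H^t\otimes_{\mathbb Z[t]}\Bbbk$ with $t\mapsto0$.

Put $w_{s_0}=t$ and $w_s=h$ for $s\in I$. For a word $u$, let $w_u$ be the product of the $w_s$ over its letters. Then
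$$\alpha_s(\nu):=\xi(x_\nu\alpha_s)=\tfrac h2\langle\nu,\alpha_s\rangle=w_s\,\epsilon_s(\nu),\qquad\epsilon_s(\nu)\in\{0,\pm1\}.$$
We have $\epsilon_s(\nu)\ne0$ exactly when $x_\nu s\in{}^IW$. In that case $x_{\nu s}=x_\nu s$, and this is longer than $x_\nu$ exactly when $\epsilon_s(\nu)=1$.

A *path* for $u=u_1\cdots u_m$ is a sequence of weights $(p_0,\dots,p_m)$ with
$$\epsilon_{u_j}(p_{j-1})\neq0\quad\text{and}\quad p_j\in\{p_{j-1},\,p_{j-1}u_j\}\quad\text{for all }j.$$
Paths starting at $\varnothing$ are the anti-spherical subexpressions. Apart from the defining relations, we need one result about $\mathcal N$.

**Spanning theorem** ([LW, Theorem 5.3]; see also [Ha, §4]). *The module $\operatorname{Hom}_{\mathcal N}(B_y,B_u)$ is spanned over $\mathbb Z[t]$ by the double leaves. These are indexed by the pairs of paths for $u$ and $y$ that start at $\varnothing$ and have the same end.*

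### 2.2 Diagrams

Diagrams are drawn without crossings in a rectangle whose left side is the *wall*. They have one or more rows of vertices at positions $1,\dots,n$.

To draw the cup diagram $\underline\lambda$, repeatedly join neighbouring pairs $+\,-$ by undotted cups, ignoring vertices already joined. The unmatched vertices then read $-\cdots-+\cdots+$. Attach a downward ray to each unmatched $+$.

* In case D, join the unmatched $-$ in pairs from the left by dotted cups. If one remains, give it a dotted ray.
* In cases O and L, join each unmatched $-$ to the wall by a *half-cup*.

The *circle diagram* $\underline\lambda\overline\mu$ is $\underline\lambda$ glued along its row to the mirror image of $\underline\mu$. Diagrams with several rows appear in §§4–5. The words "cup" and "cap" never include half-cups or half-caps.

An *orientation* $\nu$ of a diagram $D$ assigns a sign $\nu(v)$ to each vertex $v$ so that:

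* the ends of an undotted cup or cap have opposite signs;
* the ends of a dotted cup or cap, or of a vertical segment, have equal signs;
* a vertex on an undotted ray has sign $+$, and a vertex on a dotted ray has sign $-$.

Write $O(D)$ for the set of orientations, and put $O(\lambda)=O(\underline\lambda)$. Thus $O(\underline\lambda\overline\mu)=O(\lambda)\cap O(\mu)$.

A component is a *circle*, a *chord* (both ends on the wall), or otherwise a *line*. A line joining the top to the bottom is *propagating*. Circles and chords are *free*. Suppose $O(D)\ne\emptyset$. Then the orientations are obtained from any one of them by reversing arbitrary sets of free components.

Let $Z$ be a cup, a cap or a free component. Let $v$ be its rightmost vertex, taking the topmost in case of a tie, and let $r$ be the position of $v$. Put
$$\epsilon_Z(\nu)=\nu(v),\qquad\chi_Z=(-1)^r.$$
Call $Z$ *even* or *odd* according to $r$.

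In all our diagrams the wall has an even number of endpoints between any two rows. So the regions have a checkerboard colouring in which the wall is white at the height of every row. A free component is even exactly when its inner side is black. Its parity can therefore be read from its rightmost vertex in any row that it meets.

For a free component $C$, define
$$w_C=\begin{cases}h&C\text{ a circle},\\ t&C\text{ an odd chord},\\ \kappa&C\text{ an even chord}.\end{cases}$$
For a circle put $\pi_C=-\epsilon_C$. For a chord put $\pi_C=\prod(-\epsilon_{C'})$, where $C'$ runs over $C$ and the chords enclosing it. Put
$$z_C=w_C\,[\pi_C=-1].$$
The $\pi_C$ are independent coordinates on $O(D)$. Hence the monomials $z_U=\prod_{C\in U}z_C$ form a $K$-basis of the functions $O(D)\to K$. Their $\mathbb Z[t]$-span is the ring
$$A(D)=\bigotimes_C\mathbb Z[t][z_C]/(z_C^2-w_Cz_C).$$
If $O(D)=\emptyset$, put $A(D)=0$.

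Finally, let $k=k(D)$ be $n$ minus the number of propagating lines. Define functions on $O(D)$ by
$$\sigma_D=\prod_{\gamma\text{ even cup}}\epsilon_\gamma\prod_{C\text{ even circle}}\epsilon_C,\qquad c_D=\left(\frac{t^{\lceil k/2\rceil}\kappa^{\lfloor k/2\rfloor}}{\prod_{C\text{ free}}w_C}\right)^{1/2}\sigma_D.\tag{2.1}$$
For $D=\underline\lambda\overline\mu$ we write $A_{\lambda\mu}$, $\sigma_{\lambda\mu}$ and $c_{\lambda\mu}$.

We have $c_{\lambda\lambda}=1$. Indeed, each cup of $\underline\lambda\overline\lambda$ lies on its own circle, and the chords are alternately odd and even, starting with odd.

### 2.3 The theorems

Let $\mathbb M=\bigoplus_{\lambda,\mu}K^{O(\lambda)\cap O(\mu)}$. Multiply functions in the $(\lambda,\mu)$ and $(\mu,\eta)$ summands pointwise, and extend by zero to $O(\lambda)\cap O(\eta)$. Other products are zero. Then $\mathbb M$ is a product of matrix algebras, one for each $\nu\in\Lambda$. Define
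$$\mathbb A=\bigoplus_{\lambda,\mu}c_{\lambda\mu}A_{\lambda\mu}\subset\mathbb M.$$
This is a free $\mathbb Z[t]$-module, graded by $\deg t^{1/2}=1$. Its basis $\{c_{\lambda\mu}z_U\}$ is in bijection with the oriented circle diagrams.

**Theorem 1.** *In each of the cases D, O and L, the lattice $\mathbb A$ is a subalgebra of $\mathbb M$, and $\mathcal H^t\cong\mathbb A$ as graded $\mathbb Z[t]$-algebras. The isomorphism is given by (4.4).*

This gives every structure constant. Let $\nu_U$ be the orientation with $\pi_C=-1$ exactly for $C\in U$. By Möbius inversion, the coefficient of $c_{\lambda\eta}z_U$ in a function $\phi$ is
$$\prod_{C\in U}w_C^{-1}\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}\,\frac{\phi(\nu_{U'})}{c_{\lambda\eta}(\nu_{U'})}.$$

**Theorem 2.** *In case D, the product of $\mathbb A$ is computed by the surgery rules of §5, in any admissible order. At $t=0$ these are the rules defining $\mathbb D_n$. Thus $\mathbb A/t\mathbb A\cong\mathbb D_n$ as graded $\mathbb Z$-algebras. The element $c_{\lambda\mu}z_U$ corresponds to the orientation of $\underline\lambda\overline\mu$ whose clockwise circles are those in $U$.*

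**Corollary 3.** *Over every commutative ring $\Bbbk$ there is a graded isomorphism $\mathcal H_{(D_n,A_{n-1})}\cong\mathbb D_n$ sending $1_\lambda$ to $\underline\lambda\lambda\overline\lambda$. If $n\geq3$ and some such isomorphism intertwines the two dualities given by flipping diagrams, then $-1$ is a square in $\Bbbk$.*

We first record some elements of $A(D)$.

**Lemma 4.** *Let $D$ be orientable.*

*(a) Let $J$ be one of the segments into which the endpoints divide the wall. Let $\pi_J$ be the product, over the wall endpoints below $J$, of the signs at the adjoining vertices. Put $w_J=t$ if $J$ is white and $w_J=\kappa$ if $J$ is black. Then $w_J[\pi_J=\pm1]\in A(D)$. If $C$ is the innermost chord enclosing $J$, then $\pi_J=\pm\pi_C$ and $w_J=w_C$.*

*(b) For every vertex $v$, we have $h[\nu(v)=\pm1]\in A(D)$.*

*Proof.* (a) Lines, and chords with both ends below $J$, contribute constants to $\pi_J$. So $\pi_J$ is constant if no chord encloses $J$, and equals $\pm\pi_C$ otherwise. The endpoints between the lower end of $C$ and $J$ are paired by chords. Hence $J$ has the colour of the inner side of $C$.

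(b) This is clear on a line, a circle or an outermost chord. Otherwise $\nu(v)=\pm\pi_C\pi_{C'}$, where $v\in C$ and $C'$ is the next enclosing chord. These two chords have opposite parities, so $w_Cw_{C'}=h$. Therefore
$$h[\pi_C\pi_{C'}=1]=z_Cz_{C'}+(w_C-z_C)(w_{C'}-z_{C'}).\qquad\square$$

## 3. The path functor

To a Soergel diagram $f:B_y\to B_u$ we assign a $K$-linear map $F(f)$ from the span of the paths for $y$ to the span of the paths for $u$. For now paths may start at any weight. Each generator acts on the relevant part of a path as follows, and leaves the rest unchanged.

| Generator | Action |
|---|---|
| polynomial $f\in R$ | $(a)\mapsto\xi(x_af)\,(a)$ |
| dot $B_s\to\mathbb 1$ | $(a,b)\mapsto[a=b]\,(a)$ |
| dot $\mathbb 1\to B_s$ | $(a)\mapsto\alpha_s(a)\,(a,a)$ |
| $B_s\to B_sB_s$ | $(a,b)\mapsto\sum_{\omega\in\{a,as\}}(a,\omega,b)$ |
| $B_sB_s\to B_s$ | $(a,\omega,b)\mapsto\alpha_s(\omega)^{-1}(a,b)$ |
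| crossing, $m_{sr}=2$ | a path goes to the unique path with the same ends |
| $2m_{sr}$-valent vertex, $m_{sr}\geq3$ | $0$ |

These maps preserve the start and end of a path. We write $F(f)(p,q)$ for the coefficient of $p$ in the image of $q$, and $f^*$ for the vertical flip of $f$.

We use three *reductions* $u\to u'$ of words:

* (i) $ss\to s$;
* (ii) $srs\to s$, where $m_{sr}=3$;
* (iii) $s_0s_1s_0s_1\to s_0s_1$ and $s_1s_0s_1s_0\to s_1s_0$, in cases O and L.

**Lemma 5.** *Along the subword $ss$, $srs$ or $s_1s_0s_1$ respectively, a path $p$ for $u$ has the form $(a,\omega,b)$, $(a,\omega,\omega,b)$ or $(a,\omega,\omega,b)$. Deleting $\omega$ gives a path $p'$ for $u'$. The map $p\mapsto p'$ is bijective in (ii), and two-to-one and onto in (i) and (iii).*

*There are morphisms $\iota_l:B_{u'}\to B_u$ with $F(\iota_l)(p,q)=\phi_l(p)[q=p']$, where:*

* *in (i), $\phi_1=1$ and $\phi_2=\frac12(\alpha_s(a)+\alpha_s(\omega))$;*
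* *in (ii), $\phi_1=\alpha_r(\omega)=-\alpha_s(\omega)$, and there is no $\iota_2$;*
* *in (iii), $\phi_1=-t\,\epsilon_{s_1}(\omega)$ and $\phi_2=-\kappa[\rho=\rho']\phi_1$. Here $\rho=\omega_2\cdots\omega_n$, and $\rho'$ is the corresponding product at the other letter $s_0$.*

*Moreover, there are morphisms $\jmath_l:B_u\to B_{u'}$, defined over $\mathbb Z$, with $\sum_lF(\iota_l)F(\jmath_l)=1$.*

*Proof.* Let $\mathrm{tr}_{sr}:B_s\to B_sB_rB_s$ be the trivalent vertex with an $r$-dot between its two legs. It acts by
$$(a,b)\mapsto\sum_\omega\alpha_r(\omega)\,(a,\omega,\omega,b).$$
Its flip sends $(a,\omega,\omega',b)$ to $[\omega=\omega']\,\alpha_s(\omega)^{-1}(a,b)$.

(i) Let $\iota_1$ be the trivalent vertex, and let $\iota_2$ be a dot placed to the left of the identity.

(ii) We have $\epsilon_s(\nu r)=\epsilon_s(\nu)+\epsilon_r(\nu)=\epsilon_r(\nu s)$. In a path $(a,\omega,\omega',b)$, both $\epsilon_s(\omega)$ and $\epsilon_r(\omega)$ are nonzero. Their sum lies in $\{0,\pm1\}$, so it is zero. Thus $\epsilon_s(\omega r)=0$, which forces $\omega'=\omega$. Conversely, if $\epsilon_s(a)\ne0$, then $\epsilon_r(a)$ and $\epsilon_r(as)$ differ by one, so exactly one is nonzero. This determines $\omega$. Take $\iota_1=\mathrm{tr}_{sr}$.

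(iii) In a path $(a,\omega,\omega',b)$ for $s_1s_0s_1$ we have $\omega_1=-\omega_2=-\omega_2'=\omega_1'$. Hence $\omega=\omega'$, and this weight can be either $a$ or $as_1$. Let $\iota_1$ and $\iota_2$ be $\mathrm{tr}_{s_1s_0}$ and $\mathrm{tr}_{s_0s_1}$, each tensored with the remaining strand.

The first has coefficient $\alpha_0(\omega)=-t\epsilon_{s_1}(\omega)$. The second is supported on the paths that do not move at the letter $s_1$ between the two letters $s_0$. These are the paths with $\rho=\rho'$. Its coefficient there is $\alpha_1(\omega)=-\kappa\phi_1$.

In the three cases, the matrices $\big(F(\iota_l^*)F(\iota_{l'})\big)$ are
$$\begin{pmatrix}0&1\\1&\alpha_s\end{pmatrix},\qquad(-1),\qquad\begin{pmatrix}-2/\kappa&1\\1&-\kappa\end{pmatrix},$$
where $\alpha_s$ is placed in the left region. Each is invertible over $R$. This gives morphisms $\jmath_l$ whose images form a left inverse to $(F(\iota_l))_l$. By the count of paths this map is a square matrix, so the inverse is two-sided. $\square$

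**Lemma 6.** *The assignment $F$ respects the relations of the Hecke category. On paths starting at $\varnothing$, it defines a $\mathbb Z[t]$-linear functor on $\mathcal N$.*

*Proof.* We go through the relations of [EW, §5].

For the one-colour relations, suppose first that the starting weight has $\epsilon_s\neq0$. The Frobenius relations, and with them the isotopy relations, are immediate from the table. The needle relation is $\alpha_s(a)^{-1}+\alpha_s(as)^{-1}=0$. The barbell acts by $\alpha_s(a)$. Polynomial forcing follows from $x_{as}=x_as$ and $f-sf=\alpha_s\partial_sf$. If $\epsilon_s=0$, nonempty words in $s$ have no paths, and the barbell relation reads $0=0$.

For commuting $s\ne r$ we have $\alpha_s(\nu r)=\alpha_s(\nu)$. So on diagrams in mutually commuting colours, $F$ is the tensor product of the one-colour constructions, and crossings act as flips. All relations among such colours follow.

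Every other relation has a $2m$-valent vertex with $m\geq3$ on both sides, except the Jones–Wenzl relation. One side of that relation contains such a vertex. The other side is obtained by attaching dots and trivalent vertices to the Jones–Wenzl idempotent of $B_sB_r\cdots$ ($m$ factors). By the one-colour relations, this idempotent kills the morphisms $\iota_l$ of Lemma 5(ii) or (iii), which are the Temperley–Lieb cups. By the last assertion of Lemma 5, its image under $F$ is zero.

Finally, a word beginning in $I$ has no path from $\varnothing$, and polynomials in the leftmost region act through $\xi$. $\square$

From now on paths start at $\varnothing$. For homogeneous $f:B_y\to B_u$, the table shows that the entries of $F(f)$ have degree $\deg f+|u|-|y|$.

## 4. Proof of Theorem 1

### 4.1 Diagrams of words

We draw each letter between two rows. The letter $s_i$, for $i\geq1$, is a cap on the lower row and a cup on the upper row, both at positions $i,i+1$. In case D, the letter $s_0$ is drawn like $s_1$, with a dot on the cap and a dot on the cup. In cases O and L, the letter $s_0$ cuts the first strand and joins both loose ends to the wall. All other strands are vertical.

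Stack the letters of $u$ from bottom to top, and attach $n$ undotted rays below. Call the result $T_u^-$. Attaching $n$ undotted rays above as well gives $T_u$. The orientations of $T_u^-$ are exactly the paths for $u$. The orientations of $T_u$ are the paths that end at $\varnothing$.

In cases O and L, the functions $\pi_J$ of Lemma 4 are computed by moving up the wall. For the white segment at a row with weight $\nu$, we get $\pi_J=\nu_1\cdots\nu_n$. For the black segment at a letter $s_0$, we get $\pi_J=\nu_2\cdots\nu_n$.

The next lemma is standard; compare [LS, BDFHN].

**Lemma 7.** *Let $u$ be a reduced word for $x_\lambda$. Up to isotopy and cancelling pairs of dots on a strand, $T_u^-$ consists of $\underline\lambda$ and some lines that do not meet the top row. Taking the end of a path is a bijection from the paths for $u$ to $O(\lambda)$.*

*Proof.* We use induction, adding a letter $s$ with $\epsilon_s(\lambda)=1$.

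Let $s=s_i$ with $i\geq1$, so $(\lambda_i,\lambda_{i+1})=(-,+)$. Then $\underline{\lambda s}$ consists of the cup $(i,i+1)$ and the cup diagram of the sequence with these two entries deleted. The new letter creates that cup and joins the old strands at $i$ and $i+1$.

* If these strands are undotted cups $(a,i)$ and $(i+1,b)$, they become the cup $(a,b)$.
* If just one is an undotted cup, its other end takes the place of the unmatched vertex.
* Otherwise $i$ is the last unmatched $-$, and $i+1$ is the first unmatched $+$. If $i$ ends a dotted cup, the left end of that cup acquires a dotted ray. If not, a line splits off.

In each case we obtain $\underline{\lambda s}$.

Let $s=s_0$. The first entry (cases O and L) or the first two entries (case D) change from $+$ to unmatched $-$. Their partners under cups, if any, also become unmatched. In cases O and L, the new letter joins the partner to the wall. In case D it joins the two partners, or one partner and a ray, through a dot. If there is no partner, a line splits off. Again we obtain $\underline{\lambda s}$.

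The extra lines are orientable, because the path that moves at every step orients the whole diagram. Their orientations are unique, which gives the bijection. $\square$

### 4.2 Morphisms from the unit object

Let $L(u)=F(\operatorname{Hom}_{\mathcal N}(\mathbb 1,B_u))$, regarded as a module of functions on $O(T_u)$.

**Proposition 8.** *There are scalars $\tau_k\in K$ such that, whenever $T_u$ is orientable,*
$$L(u)=\tau_{k(T_u)}\,w_u^{1/2}\,c_{T_u}\,A(T_u).\tag{4.1}$$

*Proof.* **Step 1: commutations and reductions preserve (4.1).** Swapping adjacent commuting letters changes $T_u$ by an isotopy, and identifies both sides of (4.1) for the two words. The only exception would be the pair $s_0,s_1$ in case D, but a word in which these are adjacent has no paths.

Now let $u'$ be obtained by applying a reduction to a consecutive subword of $u$. Pull functions back along $p\mapsto p'$, and write $A'=A(T_{u'})$. Lemma 5 gives
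$$L(u)=\sum_l\phi_l\,L(u').\tag{4.2}$$

In (ii), the diagram $T_u$ is isotopic to $T_{u'}$, after cancelling two dots if necessary. In (i) and (iii), it has one extra free component $C$, which encloses no other component. The remaining free components keep their kind, parity and nesting, and their functions $\epsilon$ change at most by constant signs. Hence $k(T_u)=k(T_{u'})$, and
$$A(T_u)=A'\ \text{ in (ii)},\qquad A(T_u)=A'\oplus A'z_C\ \text{ in (i) and (iii)}.$$

We claim that $w_u^{1/2}c_{T_u}=\pm\phi_1\,w_{u'}^{1/2}c_{T_{u'}}$, with a constant sign.

* In (i), $w_u/w_{u'}=w_s=w_C$. If $C$ is a circle, it has the same parity and the same $\epsilon$ as the one extra cup, so their contributions to $\sigma$ cancel. If $C$ is a chord, there is no extra cup.
* In (ii), $w_u/w_{u'}=h^2$. The two extra cups have signs $\epsilon_s(\omega)$ and $\epsilon_r(\omega)=-\epsilon_s(\omega)$. Exactly one of them is even.
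* In (iii), $C$ is an even chord and $w_u/(w_{u'}w_C)=th/\kappa=t^2$. There is one extra cup. It is even and has sign $\epsilon_{s_1}(\omega)$.

This proves the claim, and completes Step 1 for (ii).

For (i) and (iii), it remains to prove $A'+A'\phi_2/\phi_1=A'+A'z_C$. In each case
$$\phi_2/\phi_1=\zeta\cdot\tfrac{w_C}2(\pi+\pi')=\zeta\cdot\big(w_C[\pi=1]-w_C[\pi'=-1]\big),$$
with the following entries.

| Case | $\zeta$ | $\pi$ | $\pi'$ |
|---|---|---|---|
| (i), $C$ a circle | $1$ | $\epsilon_s(\omega)$ | $\epsilon_s(a)$ |
| (i), $C$ a chord | $a_2\cdots a_n$ | $\omega_1\cdots\omega_n$ | $a_1\cdots a_n$ |
| (iii) | $-\rho'$ | $\rho$ | $\rho'$ |

In each row $\pi=\pm\pi_C$, so $w_C[\pi=1]$ is $z_C$ or $w_C-z_C$. By Lemma 4 for $T_{u'}$, we have $w_C[\pi'=-1]\in A'$.

Finally, $\zeta$ is either $1$ or $\pm\pi_J$ for a black segment $J$ of $T_{u'}$. Since $\kappa$ divides 2, the function $\pi_J=2[\pi_J=1]-1$ lies in $A'$. Its square is 1, so $\zeta$ is a unit of $A'$. This gives the required equality.

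By (4.2), formula (4.1) for $u'$ now implies (4.1) for $u$, with the same scalar.

**Step 2: words that cannot be reduced.** By Step 1 we may assume that no word obtained from $u$ by commutations admits a reduction. By Tits' solution of the word problem, $u$ is then reduced, and all reduced words for the same element are obtained from $u$ by commutations. All of them have paths, so none begins with a letter of $I$. Thus $u$ is a reduced word for some $x_\lambda$, and we may assume $u=u_\lambda$.

By Lemma 7, $\varnothing\in O(\lambda)$ and $T_u$ has exactly one orientation. So $\underline\lambda$ has no undotted cup, and $\lambda=(-)^k(+)^{n-k}$ with $k=k(T_u)$. There is at most one such weight for each $k$.

For this word $A(T_u)=\mathbb Z[t]$, and the spanning theorem shows that $L(u)\subset K$ is a cyclic $\mathbb Z[t]$-module. We choose $\tau_k$, possibly zero at this stage, so that (4.1) holds for it. $\square$

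### 4.3 All morphisms

Let $\bar y$ denote the reverse of a word $y$. Adjunction gives a bijection
$$\operatorname{Hom}(B_y,B_u)\to\operatorname{Hom}(\mathbb 1,B_{u\bar y}),\qquad f\mapsto(f\otimes1)\circ\mathrm{coev}_y.$$
By the table in §3, $F(\mathrm{coev}_y)$ is supported on the paths $q\bar q$ that follow a path $q$ for $y$ and then retrace it. Its value there is $w_y\delta_y(q)$, where $\delta_y(q)=\prod_j\epsilon_{y_j}(q_{j-1})=\pm1$.

Put $D=T_{u\bar y}$. Identify a pair of paths $(p,q)$ having the same end with the orientation $p\bar q$ of $D$. If there is no such pair, the Hom space is zero by the spanning theorem. Otherwise Proposition 8 gives
$$F(\operatorname{Hom}(B_y,B_u))=\tau_{k(D)}\,(w_u/w_y)^{1/2}\,\delta_y\,c_D\,A(D).\tag{4.3}$$

Take $u=u_\lambda$ and $y=u_\mu$. By Lemma 7, $D$ is isotopic to $\underline\lambda\overline\mu$ together with some non-propagating lines. So the two diagrams have the same orientations, the same $k$, the same $w_C$ and the same ring $A$.

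Let $g_\lambda:O(\lambda)\to\{\pm1\}$ be the product of $\epsilon_\gamma$ over the even cups of $T^-_{u_\lambda}$ and the even cups of $\underline\lambda$. Let $g'_\mu:O(\mu)\to\{\pm1\}$ be $\delta_y$ times the product of $\epsilon_\gamma$ over the even cups in the mirror image of $T^-_{u_\mu}$. Then $\delta_y\sigma_D=\pm g_\lambda g'_\mu\sigma_{\lambda\mu}$. Hence
$$F(\operatorname{Hom}(B_\mu,B_\lambda))=\tau_k\,(w_{u_\lambda}/w_{u_\mu})^{1/2}\,g_\lambda g_\mu'\,c_{\lambda\mu}A_{\lambda\mu}.$$

Now take $\lambda=\mu$, and put $\psi=\tau_kg_\mu g'_\mu$. Since $c_{\mu\mu}=1$, the module $\psi A_{\mu\mu}=F(\operatorname{End}B_\mu)$ is a ring containing 1. From $1\in\psi A_{\mu\mu}$ and $\psi^2\in\psi A_{\mu\mu}$, we see that $\psi$ is a unit of $A_{\mu\mu}$.

Functions in $A_{\mu\mu}$ take values in $\mathbb Z[t]$, so $\tau_k=\pm1$. This applies to every $k$ that occurs, by taking $\mu=(-)^k(+)^{n-k}$.

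It also follows that $g_\mu g_\mu'$ is a unit of $F(\operatorname{End}B_\mu)$. Multiplication by it preserves $F(\operatorname{Hom}(B_\mu,B_\lambda))$, so we may replace $g'_\mu$ by $g_\mu$ above. Therefore
$$\Psi(f)=(w_{u_\mu}/w_{u_\lambda})^{1/2}\,g_\lambda\,g_\mu\,F(f)\tag{4.4}$$
maps $\operatorname{Hom}(B_\mu,B_\lambda)$ onto $c_{\lambda\mu}A_{\lambda\mu}$. The map $\Psi$ is $F$ conjugated by a diagonal matrix, so it is multiplicative. It preserves degrees by the last sentence of §3.

It remains to prove injectivity. The image in (4.3) is free of rank $|O(D)|$. By the spanning theorem, the source is generated by $|O(D)|$ elements. A surjection from such a module onto a free module of that rank is injective. So $F$ is faithful, and Theorem 1 is proved. $\blacksquare$

Formula (4.3), with $\tau_k=\pm1$, describes the morphisms between all Bott–Samelson objects, not only the objects $B_\lambda$.

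## 5. Surgery and the proof of Theorem 2

Throughout this section we are in case D. A cup, cap or circle is *clockwise* if its $\epsilon$ is $+1$. Write $X_C=z_C=t[\epsilon_C=1]$, so that $X_C^2=tX_C$.

Fix weights $\lambda,\mu,\eta$ and a set $P$ of cups of $\underline\mu$. The *stacked diagram* $D_P$ has two rows, with $\underline\lambda$ below and $\overline\eta$ above. Between the rows it has each cup of $P$ on the upper row, its mirror cap on the lower row, and undotted vertical segments at all other positions.

We start with $P$ equal to the set of all cups of $\underline\mu$, and remove them one at a time. The order is *admissible* if the cup removed is never nested in a remaining cup and never has a remaining dotted cup to its right. These are the orders used in [M2]. We consider only the diagrams that arise in this way. In them, each dot can be joined to the wall within its own horizontal layer.

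### 5.1 Turning numbers

**Lemma 9.** *Let $C$ be a component of an oriented circle diagram or stacked diagram. Summing over the cups and caps $\gamma$ of $C$, we have*
$$\Big(\sum\epsilon_\gamma,\ \sum\chi_\gamma\Big)=\begin{cases}(2\epsilon_C,\,2\chi_C)&C\text{ a circle},\\(0,0)&C\text{ a propagating line},\\(1,1)&C\text{ a non-propagating line}.\end{cases}$$
*All rightmost vertices of a circle carry the same sign.*

*Proof.* Read $+$ as downward and $-$ as upward, and direct the far end of every ray downward. The direction then reverses at each dot. Measure clockwise turning in half-turns. An undotted cup or cap turns by $\epsilon_\gamma$.

Drag each dot to the wall within its layer and cut there, so that the two new ends meet the wall at right angles. A dotted cup or cap becomes two half-arcs, each turning by $\epsilon_\gamma/2$. A dotted ray becomes two arcs, turning by $-\frac12$ and $\frac12$. Thus $\sum\epsilon_\gamma$ is the total turning of the pieces of $C$.

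We apply the theorem of turning tangents. A piece with both ends on the wall turns by $+1$ if it runs from its upper end to its lower end, and by $-1$ otherwise. A piece joining the wall to the top or bottom turns by $\frac12$.

Suppose $C$ has no dots. A circle turns by $2\epsilon_C$. A line is directed downward at both ends, so it is propagating and turns by 0.

Suppose $C$ has dots $d_1,\dots,d_m$, in order up the wall. Since $C$ is embedded, it has a piece from $d_a$ to $d_{a+1}$ for each $a<m$. Dots are alternately sources and sinks, so the turnings of these $m-1$ pieces alternate in sign.

* For a circle, $m$ is even. There is one more piece, joining $d_1$ to $d_m$ and enclosing the others. It turns in the same sense as the piece joining $d_1$ to $d_2$, so the total is twice its turning. It contains every rightmost vertex, and its turning equals the sign at each of them. The total is $2\epsilon_C$.
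* For a propagating line, $m$ is even and $d_1$ is joined to the bottom. So $d_1$ is a source, and the total is $-1+\frac12+\frac12=0$.
* For a non-propagating line, $m$ is odd. The total is $0+\frac12+\frac12=1$.

For the second sum, erase the dots. The signs $(-1)^{\text{position}}$ direct every component consistently, because the ends of each cup or cap have opposite parity. The turning is $2\chi_C$ for a circle and $0$ for a propagating line. For a non-propagating line it is $(-1)^r$, where $r$ is the position of its right-hand ray.

Such a line has a dot, so it can be joined to the wall. The rays to the left of its left-hand ray, on the same side of the rectangle, are therefore joined to each other in pairs. The other vertices of that row to the left of this ray are paired by cups or caps. So the left-hand ray is at an odd position. The two rays of the line point in opposite directions, so $r$ is even. $\square$

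For a stacked diagram $D=D_P$, put
$$d(D)=\tfrac12k(D)+|P|-\#\{\text{circles}\},\qquad\tilde c_D=t^{d(D)/2}\sigma_D.$$
Use the same formulas for a circle diagram, with $P=\emptyset$. Since $k(D)$ is even in case D, we then have $\tilde c_D=c_D$.

Let $N(D)$ be the number of non-propagating lines. Counting vertices shows that $D$ has $k(D)+2|P|-N(D)$ cups and caps. Summing Lemma 9 over the components gives
$$\#\{\text{clockwise cups and caps}\}=d(D)+2\,\#\{\text{clockwise circles}\}.\tag{5.1}$$
The left side is the degree used in [ES, M2]. So the bijection of bases in Theorem 2 preserves degrees.

### 5.2 The deformed rules

Let $D'$ be obtained from $D$ by removing the cup $\gamma=(i,j)$, with $i<j$, and its mirror cap. This surgery respects the directions $(-1)^{\text{position}}$. It is therefore of one of three kinds:

* a *merge* of two components, at least one a circle;
* a *split* into two components, at least one a circle;
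* a *reconnect* of two lines.

Suppose both diagrams are orientable. In a merge, reversing the circle if necessary produces a common orientation. An orientation of $D'$ orients $D$ exactly when its signs at $i$ and $j$ orient $\gamma$. These two vertices lie on one component of $D'$, so this condition holds on all of $O(D')$. Thus $O(D')\subset O(D)$.

In a split, the same argument gives $O(D)\subset O(D')$. In a reconnect, the signs at the four vertices involved are forced by the rays in the same way in both diagrams, so $O(D)=O(D')$.

We define the following maps. Each is zero if a diagram involved is not orientable.

* **(G)** The gluing map $A_{\lambda\mu}\otimes A_{\mu\eta}\to A(D)$, for $P$ the set of all cups, is $f\otimes g\mapsto fg\prod X_C$. The product runs over the *new* circles, formed by joining the rays of $\overline\mu$ and $\underline\mu$.
* **(M)** For a merge, $A(D)\to A(D')$ is restriction of functions.
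* **(S)** For a split, it is $f\mapsto(-1)^j\,t\,\epsilon_\gamma f$, extended by zero.
* **(R)** For a reconnect, it is multiplication by $1$ if both lines of $D$ are propagating, and by $t$ otherwise.

We now write (M) and (S) in the monomial basis. For a vertex $v$ on a circle $C$, the sign $\mathrm{sg}_D(v)=\nu(v)\epsilon_C(\nu)$ is independent of $\nu$. Put $Y_v=\frac t2\nu(v)$. Then $Y_v=\mathrm{sg}_D(v)(X_C-\frac t2)$ on a circle, and $Y_v=\pm\frac t2$ on a line.

Let $C$ be a merging circle, let $v\in C$, and let $C'$ be the component of $D'$ containing $v$. If $C'$ is a circle, (M) substitutes
$$X_C\mapsto\begin{cases}X_{C'}&\text{if }\mathrm{sg}_D(v)\,\mathrm{sg}_{D'}(v)=1,\\ t-X_{C'}&\text{otherwise.}\end{cases}$$
If $C'$ is a line, $X_C$ goes to $0$ or $t$.

Rule (S) makes the same substitution, with $v$ the left end of $\gamma$. It then multiplies by $(-1)^j(Y_j-Y_i)$ if $\gamma$ is undotted, and by $(-1)^j(Y_j+Y_i)$ if $\gamma$ is dotted. This factor lies in $A(D')$, equals $(-1)^jt\epsilon_\gamma$ on $O(D)$, and vanishes elsewhere.

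Modulo $t$, and with $X=0$ on lines, the substitution becomes $X_C\mapsto\mathrm{sg}_D(v)\,\mathrm{sg}_{D'}(v)X_{C'}$. The factor in (S) becomes
$$(-1)^{i-1}\big(\mathrm{sg}_{D'}(j)X_{C_j}\mp\mathrm{sg}_{D'}(i)X_{C_i}\big),$$
where $C_i$ and $C_j$ are the components of $D'$ through $i$ and $j$. Together with (R), these are exactly the merge, split and reconnect rules of [M2, §3.1]. There the left end of $\gamma$ has coordinate $l=i-\frac12$, so $\lfloor l\rfloor=i-1$.

### 5.3 Surgery is the pointwise product

**Gluing.** Stack an orientation of $\underline\lambda\overline\mu$ and an orientation of $\underline\mu\overline\eta$. A new circle $C$ is made of non-propagating lines of the two halves. By Lemma 9 each contributes 1 to $2\epsilon_C$, so $C$ is clockwise. Hence (G) is the stacking of oriented diagrams used in [M2].

It also follows that $O(\underline\lambda\overline\mu)\times O(\underline\mu\overline\eta)$ is the subset of $O(D)$ on which all new circles are clockwise. On this subset $\sigma_D=\sigma_{\lambda\mu}\sigma_{\mu\eta}$. By (5.1),
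$$d(\underline\lambda\overline\mu)+d(\underline\mu\overline\eta)=d(D)+2\,\#\{\text{new circles}\}.$$
Therefore $\tilde c_D\cdot\mathrm G(f\otimes g)$ is the function
$$(\nu,\nu')\longmapsto(c_{\lambda\mu}f)(\nu)\,(c_{\mu\eta}g)(\nu')\tag{5.2}$$
of the weights on the two rows, extended by zero.

**One surgery.** We claim that each surgery map satisfies
$$\tilde c_{D'}\cdot\mathrm{surg}(f)=\tilde c_D\,f\quad\text{on }O(D)\cap O(D').\tag{5.3}$$
Fix a common orientation. The cup $\gamma$ and its mirror cap have the same $\epsilon$ and $\chi$. So the surgery lowers the two sums of Lemma 9 by $2\epsilon_\gamma$ and $2\chi_\gamma$. Write $\langle Z\rangle=\epsilon_Z$ if $Z$ is even, and $\langle Z\rangle=1$ if $Z$ is odd.

*Merge.* Of the two merging components, choose a circle $C$ such that the other is a line or reaches at least as far right. If the other is a line, it has the same ends as the merged line. If it is a circle, it has the same $\epsilon$ and $\chi$ as the merged circle. Lemma 9 therefore gives $\epsilon_C=\epsilon_\gamma$ and $\chi_C=\chi_\gamma$. Hence
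$$\sigma_D/\sigma_{D'}=\langle\gamma\rangle\langle C\rangle=1,\qquad d(D)=d(D').$$

*Split.* Choose $C$ in the same way among the two resulting components. Now Lemma 9 gives $\epsilon_C=-\epsilon_\gamma$ and $\chi_C=-\chi_\gamma$. Hence
$$\sigma_D/\sigma_{D'}=\langle\gamma\rangle\langle C\rangle=\chi_\gamma\epsilon_\gamma=(-1)^j\epsilon_\gamma,\qquad d(D)=d(D')+2.$$

*Reconnect.* Lemma 9 gives $N(D)-N(D')=2\epsilon_\gamma=2\chi_\gamma$. So $\langle\gamma\rangle=1$ and $\sigma_D=\sigma_{D'}$. If $\epsilon_\gamma=-1$, two propagating lines become non-propagating, and $d(D)=d(D')$. If $\epsilon_\gamma=1$, the reverse happens, and $d(D)=d(D')+2$.

In each case $\tilde c_D/\tilde c_{D'}$ is the factor prescribed by the rule. This proves (5.3).

By definition $\mathrm{surg}(f)$ vanishes outside the common orientations. So each surgery keeps the function (5.2) where $\nu$ and $\nu'$ agree at the ends of $\gamma$, and replaces it by zero elsewhere. This also holds when one of the diagrams is not orientable.

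After the last surgery, what remains is the restriction of (5.2) to $\nu=\nu'$. This is the product of $c_{\lambda\mu}f$ and $c_{\mu\eta}g$ in $\mathbb M$. Since $\tilde c_{D_\emptyset}=c_{\lambda\eta}$, Theorem 2 follows. In particular, the surgery product is associative and independent of the admissible order. $\blacksquare$

## 6. Consequences

**Proof of Corollary 3.** For the first assertion, combine Theorems 1 and 2 and apply $-\otimes_{\mathbb Z[t]}\Bbbk$ with $t\mapsto0$.

For the second, let $\lambda=\varnothing s_0$ and $\mu=\varnothing s_0s_2$. Let $a:B_\lambda\to B_\varnothing$ and $b:B_\lambda\to B_\mu$ be the morphisms given by a single dot. By (4.4), each generates its Hom space, which has rank one. On $O(\lambda)=\{\varnothing,\lambda\}$ we have
$$F(a^*a)=t[\nu=\varnothing],\qquad F(b^*b)=t[\nu=\lambda].$$
So $a^*a+b^*b=t\,1_\lambda$, which vanishes at $t=0$.

The corresponding arc diagrams are $a'=\underline\varnothing\,\varnothing\,\overline\lambda$ and $b'=\underline\mu\,\lambda\,\overline\lambda$. Let $X$ be the variable of the unique circle of $\underline\lambda\overline\lambda$. Rule (G) gives $a'^*a'=X$, and rule (S) gives $b'^*b'=X-t$.

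An isomorphism over $\Bbbk$ that preserves the idempotents sends $a\mapsto xa'$ and $b\mapsto yb'$ for units $x,y$. If it also preserves the dualities, then $(x^2+y^2)X=0$. Since $X$ is a basis element, $(x/y)^2=-1$. $\square$

**Corollary 10.** *In case L, suppose $\underline\lambda$ has $a$ cups and $b$ half-cups. Then*
$$\operatorname{End}_{\mathcal N}(B_\lambda)\cong\frac{\mathbb Z[t][x_1,\dots,x_a,\ y_1,\dots,y_{\lceil b/2\rceil},\ z_1,\dots,z_{\lfloor b/2\rfloor}]}{(x_i^2-2tx_i,\ \ y_i^2-ty_i,\ \ z_i^2-2z_i)},$$
*with $\deg x_i=\deg y_i=2$ and $\deg z_i=0$. Over a field of characteristic 2 and at $t=0$, the algebra $\mathbb A$ is not Morita equivalent to any $\mathbb D_m$.*

*Proof.* The ring displayed is $A_{\lambda\lambda}$. In characteristic 2 and at $t=0$, it is local of dimension $2^{a+b}$. So the specialised algebra has at most $2^n$ simple modules. For $\lambda=(-,\dots,-)$, it has an indecomposable projective whose endomorphism ring has dimension $2^n$.

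The algebra $\mathbb D_m$ has $2^{m-1}$ simple modules, so a Morita equivalence would force $m\le n+1$. The endomorphism rings of its indecomposable projectives then have dimension at most $2^{\lfloor(n+1)/2\rfloor}$. This is less than $2^n$ for $n\geq2$. $\square$

The degree-zero part of this presentation recovers [Ba, Proposition 1.6].

For the smallest example, take $n=2$, $\lambda=(-,+)$ and $\mu=(-,-)$ in case O or L. The diagram $\underline\lambda\overline\mu$ has one odd chord and no propagating line. Formula (2.1) gives $c_{\lambda\mu}=c_{\mu\lambda}=\sqrt\kappa$, so $c_{\lambda\mu}c_{\mu\lambda}=\kappa\,1_\lambda$. Thus, over a field, $B_{s_0}$ is a summand of $B_{s_0s_1s_0}$ except in the Lagrangian case in characteristic 2.
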